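\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cco}{\overline{\operatorname{co}}\,}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}

\title[Support points and extreme points of the class $S$]{Support points of coefficient functionals on the class $S$ are extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we consider the classical question of whether every support point of the class $S$ of normalized univalent functions is an extreme point of $S$. We give a positive answer for all coefficient functionals, of any order, and show that their support points are even extreme points of the convex hull of $S$. For functionals of rational type we give a positive answer for every support point which is not an algebraic function. In both cases the proof combines Schiffer's differential equation with an argument from differential algebra. The question for arbitrary continuous functionals is not settled here.
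\end{abstract}

\maketitle

\section{Introduction}

If the real part of a linear functional attains its maximum over a set at exactly one point, then that point is an extreme point of the set. When there are several maximizers, one of them may well be a convex combination of the others. It is an old question whether this can happen in the class $S$ of normalized univalent functions on the unit disc: is every support point of $S$ an extreme point of $S$ (see \cite[Chapter 9]{Duren83})? Our aim is to answer this question for the functionals of the classical coefficient problem, that is, for all finite linear combinations of Taylor coefficients.

The two kinds of functions are known to resemble each other. Brickman \cite{Brickman70} showed that an extreme point of $S$ omits a single arc which tends to infinity with increasing modulus. Pfluger \cite{Pfluger71} and Brickman and Wilken \cite{BW74} showed that a support point omits an analytic arc of this kind. Hamilton \cite{Hamilton88} later found extreme points which are not support points. In the direction considered here, the positive results known to us rest on finding a functional for which the given function is the only maximizer. This is the method used for point evaluations in \cite{Brown79} and for certain half-line mappings in \cite{Pearce81}. For coefficient functionals one can also use the fact that each boundary point of the coefficient body comes from only one member of $S$ (see \cite{SS50}). This deals with the extreme points of the convex hull of the coefficient body, but not with the remaining points at which the body may meet a supporting hyperplane. Our approach requires no information about the number or the form of the maximizers.

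After a preliminary section on support points, Schiffer's equation and derivations, we consider arbitrary continuous functionals in Section \ref{S3}. One side of Schiffer's equation depends linearly on the extremal function and is non-negative on the unit circle. We deduce that all the functions occurring in a convex decomposition of a support point send the same point of the circle to the tips of their slits. We also show that this side of the equation determines the extremal function.

Section \ref{S4} contains the main result (Theorem \ref{T main}): a support point of a coefficient functional is not a proper convex combination of finitely many members of $S$. The proof has two cases. If one of the functions in such a combination is transcendental, then we can differentiate the combination, in an algebraic sense, with respect to the constant of integration in Schiffer's equation. This forces the square roots of the associated quadratic differentials to satisfy the same linear relation as the differentials themselves, and hence to coincide. If all the functions are algebraic, then their reciprocals differ by holomorphic functions on a compact Riemann surface.

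The final section concerns functionals of rational type, which involve finitely many derivatives at finitely many points of the disc. We show that their support points are extreme points of $S$, unless they are algebraic functions (Theorem \ref{T rational}). Our methods need Schiffer's equation to have rational coefficients and do not answer the question for all continuous functionals. The cases which remain are listed in Remark \ref{R open}.

\section{Preliminaries}

\subsection{Support points}
Let $\D$ denote the open unit disc, $\T$ the unit circle and $H(\D)$ the space of holomorphic functions on $\D$, with the topology of locally uniform convergence. The class $S$ is the compact set of all injective $f\in H(\D)$ with $f(0)=0$ and $f'(0)=1$. We write $\co S$ for its convex hull and $\cco S$ for its closed convex hull. A point of a set is an \emph{extreme point} if it is not a proper convex combination of two distinct points of that set.

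Throughout, $L$ is a continuous linear functional on $H(\D)$ which is not constant on $S$, and $M(L)$ is the set of functions at which $\re L$ attains its maximum over $S$. The members of $M(L)$ are the \emph{support points} of $S$ associated with $L$. We call $L$ a \emph{coefficient functional of order $n$} if
\[L\Bigl(\sum_{k\geq 0}a_kz^k\Bigr)=\sum_{k=0}^n\lambda_ka_k, \qquad n\geq 2,\quad \lambda_n\neq 0.\]
More generally, $L$ is of \emph{rational type} (cf.\ \cite{DLS83}) if it is a finite linear combination of functionals $\phi\mapsto\phi^{(k)}(z_0)$, with $k\geq 0$ and $z_0\in\D$.

Every $L$ is given by integration against a complex measure on a disc $\{|z|\leq r\}$ with $0<r<1$, and can therefore be applied to functions which are holomorphic near that disc. It will always act in the variable $z$. For $f\in S$ put
\[Q_f(w):=\frac{1}{w^2}\,L\Bigl(\frac{f^2}{w-f}\Bigr).\]
This function is holomorphic outside $f(\{|z|\leq r\})$, and for large $w$ we have
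\begin{equation}\label{e Q}
Q_f(w)=\sum_{k\geq 2}L(f^k)\,w^{-k-1}.
\end{equation}
We will use the following description of support points.

\begin{thm}[\cite{Pfluger71}, \cite{BW74}; see also {\cite[Chapter 10]{Duren83}}]\label{T classical}
Suppose $f\in M(L)$.
\begin{enumerate}
\item The set $\Gamma_f:=\C\setminus f(\D)$ is a single regular analytic arc joining a finite point, its tip, to $\infty$. The function $f$ is holomorphic in a neighbourhood of $\overline{\D}$, apart from one pole of order two on $\T$.
\item $Q_f(w)\,dw^2\leq 0$ along $\Gamma_f$.
\item $L(f^2)\neq 0$.
\end{enumerate}
\end{thm}

Let $\xi_f\in\T$ denote the pole of $f$ and $\eta_f\in\T$ the point which $f$ maps to the tip. Each of the two arcs of $\T\setminus\{\xi_f,\eta_f\}$ is mapped bijectively onto $\Gamma_f$ with its tip removed. By the reflection principle $f'$ has no zeros on these arcs. On the other hand $f'(\eta_f)=0$, since $f$ is not injective near $\eta_f$.

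\subsection{Schiffer's equation}
For $f\in M(L)$ define
\begin{equation}\label{e P}
P_f(\zeta):=\zeta^2f'(\zeta)^2\,Q_f(f(\zeta)).
\end{equation}
The next lemma is a form of Schiffer's differential equation. The expression in (\ref{e linear}) is familiar as the Hamiltonian in the control-theoretic treatment of L\"owner's equation (see \cite{Roth00}). We include a proof, since we need to know exactly where it vanishes.

\begin{lem}\label{L Schiffer}
If $f\in M(L)$, then $P_f$ is holomorphic in a neighbourhood of $\T$ and
\begin{equation}\label{e linear}
P_f(\zeta)=\re L\Bigl(zf'(z)\,\frac{\zeta+z}{\zeta-z}-f(z)\Bigr)\qquad(\zeta\in\T).
\end{equation}
Furthermore, $P_f(\eta_f)=0$ and $P_f>0$ on $\T\setminus\{\eta_f\}$.
\end{lem}
\begin{proof}
Since $f$ has a double pole at $\xi_f$, the function $(f')^2/f^3$ is holomorphic and non-zero there. By (\ref{e Q}) and Theorem \ref{T classical}(3), the same is true of $P_f$. Hence $P_f$ is holomorphic in an annulus $r<|\zeta|<1+\epsilon$. For $w=f(e^{i\theta})$ we have
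\begin{equation}\label{e metric}
Q_f(w)\,dw^2=-P_f(e^{i\theta})\,d\theta^2,
\end{equation}
so $P_f\geq 0$ on $\T$. Since $f'(\eta_f)=0$, we have $P_f(\eta_f)=0$. A zero of $P_f$ at another point of $\T$ would give a point $w\in\Gamma_f$, different from the tip, with $Q_f(w)=0$. The function
\[g:=\frac{wf}{w-f}=f+\frac{f^2}{w-f}\]
belongs to $S$, and we would have $L(g)=L(f)+w^2Q_f(w)=L(f)$. Thus $g$ would be a member of $M(L)$ with two poles on $\T$, contrary to Theorem \ref{T classical}(1).

It remains to prove (\ref{e linear}). Since $f$ is univalent, the function
\[\Bigl(\frac{\zeta f'(\zeta)}{f(\zeta)}\Bigr)^2\frac{f(z)^2}{f(\zeta)-f(z)}-\frac{z^2f'(z)}{\zeta-z}\]
is holomorphic for $(\zeta,z)\in\D\times\D$. Its value at $\zeta=0$ is $zf'(z)-f(z)$. Applying $L$, we see that the Laurent series of $P_f$ has constant term $L(zf'-f)$ and that its terms of negative degree add up to
\[B_f(\zeta):=L\Bigl(\frac{z^2f'(z)}{\zeta-z}\Bigr).\]
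As $P_f$ is real on $\T$, the constant term is real and
\begin{equation}\label{e Laurent}
P_f(\zeta)=L(zf'-f)+B_f(\zeta)+\overline{B_f(1/\overline{\zeta})}.
\end{equation}
On $\T$ this is (\ref{e linear}).
\end{proof}

\begin{rem}\label{R rational}
If $L$ is of rational type, then $Q_f$ and $B_f$ are rational functions, and hence so is $P_f$, by (\ref{e Laurent}). In this case every $f\in M(L)$ satisfies the algebraic differential equation
\begin{equation}\label{e ODE}
Q_f(f(z))\,f'(z)^2=\frac{P_f(z)}{z^2}
\end{equation}
throughout $\D$. If $L$ is a coefficient functional of order $n$, then $Q_f$ and $P_f$ are Laurent polynomials of the form
\begin{equation}\label{e leading}
\begin{split}
Q_f(w)&=\lambda_nw^{-n-1}+\dots+L(f^2)\,w^{-3},\\
P_f(z)&=\lambda_nz^{1-n}+\dots+\overline{\lambda_n}\,z^{n-1}.
\end{split}
\end{equation}
It will be important that the coefficients $\lambda_n$ and $\overline{\lambda_n}$ appearing here do not depend on $f$.
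\end{rem}

\subsection{Derivations}\label{S derivations}
Suppose $F$ is a finitely generated extension of a field $K$ of characteristic zero. A \emph{$K$-derivation} of $F$ is a derivation which vanishes on $K$. The $K$-derivations from $F$ to itself form an $F$-vector space $\Der(F/K)$, whose dimension is the transcendence degree of $F$ over $K$. A $K$-derivation of $F$, with values in $F$ or in a larger field, is determined by its values on any set $Y$ such that $F$ is algebraic over $K(Y)$. These facts may be found in \cite[Chapter VIII, \S5]{Lang02}.

Let $\mathcal{M}$ be the field of convergent Laurent series in $z^{1/2}$ at the origin with finitely many terms of negative degree. We equip it with the derivation $D=d/dz$, whose kernel is $\C$. An element of $\mathcal{M}$ will be called \emph{algebraic} or \emph{transcendental} if it is so over $\C(z)$. Suppose $g_0,\dots,g_m\in\mathcal{M}$ are non-constant and satisfy
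\[Q_j(g_j)\,(g_j')^2=R_j\qquad(0\leq j\leq m),\]
where $Q_j$ and $R_j$ are non-zero rational functions. Choose $\rho_j\in\mathcal{M}$ with $\rho_j^2=R_j$ and put
\[K:=\C(z,\rho_0,\dots,\rho_m),\qquad F:=K(g_0,g_0',\dots,g_m,g_m'),\qquad \sigma_j:=\rho_j/g_j'.\]
Then $\sigma_j^2=Q_j(g_j)$. Differentiating the equations for $\rho_j$ and $g_j$ shows that $K$ and $F$ are invariant under $D$. The following lemma is a version, for derivations, of an argument with differential forms due to Ax \cite{Ax71} and Rosenlicht \cite{Rosenlicht74}.

\begin{lem}\label{L derivation}
The space $\Der(F/K)$ has a basis consisting of derivations $\delta$ which commute with $D$ and satisfy
\[\delta g_j=c_j\,g_j'/\rho_j\qquad(0\leq j\leq m)\]
for some constants $c_0,\dots,c_m\in\C$, depending on $\delta$ and not all zero.
\end{lem}
\begin{proof}
Define $\kappa:\Der(F/K)\to F^{m+1}$ by $\kappa(\delta):=(\sigma_j\,\delta g_j)_{j=0}^m$. This map is $F$-linear, and it is injective because $F$ is algebraic over $K(g_0,\dots,g_m)$. Let $\delta\in\Der(F/K)$. Since $D(K)\subseteq K$, the commutator $[D,\delta]$ also belongs to $\Der(F/K)$. From $\sigma_j^2=Q_j(g_j)$ we obtain
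\[2\sigma_j\,D\sigma_j=Q_j'(g_j)\,Dg_j\qquad\text{and}\qquad 2\sigma_j\,\delta\sigma_j=Q_j'(g_j)\,\delta g_j,\]
and hence $(D\sigma_j)(\delta g_j)=(\delta\sigma_j)(Dg_j)$. Furthermore, $\sigma_jDg_j=\rho_j\in K$, and so $(\delta\sigma_j)(Dg_j)=-\sigma_j\,\delta Dg_j$. Therefore
\[D(\sigma_j\,\delta g_j)=\sigma_j\,D\delta g_j-\sigma_j\,\delta Dg_j.\]
In other words, $D\kappa(\delta)=\kappa([D,\delta])$, where $D$ acts on $F^{m+1}$ coordinatewise. It follows that the range $W$ of $\kappa$ is invariant under $D$.

Take a basis of $W$ in reduced row echelon form. The derivative of a basis vector lies in $W$ and vanishes in every pivot position, so it is zero. Thus each basis vector belongs to $\C^{m+1}$. If $\kappa(\delta)=(c_j)_{j=0}^m$ is one of these vectors, then $\delta g_j=c_j/\sigma_j$ and $\kappa([D,\delta])=0$, so that $[D,\delta]=0$.
\end{proof}

\section{Convex decompositions of support points}\label{S3}

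In this section $L$ is arbitrary. We start by using the linearity of (\ref{e linear}) to restrict the functions which can occur in a convex decomposition of a support point.

\begin{prop}\label{P tip}
Suppose $f\in M(L)$ is the barycentre of a Borel probability measure $\mu$ on $S$. Then $\mu$ is concentrated on the set $\{g\in M(L):\eta_g=\eta_f\}$, and
\[P_f(\zeta)=\int P_g(\zeta)\,d\mu(g)\qquad(\zeta\in\T).\]
\end{prop}
\begin{proof}
We have $\re L(g)\leq\re L(f)$ for every $g\in S$, and $\int\re L(g)\,d\mu(g)=\re L(f)$. Hence $\mu$ is concentrated on $M(L)$. For fixed $\zeta\in\T$, the right-hand side of (\ref{e linear}) is a continuous real-linear functional of $f\in H(\D)$. This gives the formula for $P_f$. In particular, $\int P_g(\eta_f)\,d\mu(g)=0$. By Lemma \ref{L Schiffer} the integrand is non-negative and vanishes only if $\eta_g=\eta_f$.
\end{proof}

Next we show that a support point can be recovered from $P_f$. The reason is that $P_f$ determines how the two sides of the slit are glued together.

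\begin{prop}\label{P welding}
Suppose $f,g\in M(L)$. If $P_f/P_g$ is constant on $\T\setminus\{\eta_f,\eta_g\}$, then $f=g$.
\end{prop}
\begin{proof}
By Lemma \ref{L Schiffer} the constant is positive and $\eta_f=\eta_g=e^{i\theta_0}$, say. Put
\[s(\theta):=\int_{\theta_0}^{\theta}P_f(e^{it})^{1/2}\,dt\qquad\text{and}\qquad \ell:=s(\theta_0+2\pi).\]
The function $s$ is strictly increasing. As $\theta$ runs from $\theta_0$ to $\theta_0+2\pi$, the point $f(e^{i\theta})$ moves along $\Gamma_f$ from the tip to $\infty$ and back. By (\ref{e metric}), $s(\theta)$ is the distance it has travelled in the metric $|Q_f(w)|^{1/2}|dw|$. It follows that $f(e^{i\theta})=\infty$ if and only if $s(\theta)=\ell/2$, and that for distinct $\theta,\theta'\in(\theta_0,\theta_0+2\pi)$ we have $f(e^{i\theta})=f(e^{i\theta'})$ if and only if $s(\theta)+s(\theta')=\ell$. These conditions do not change when $P_f$ is replaced by $P_g$.

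Thus $f$ and $g$ are continuous maps from $\overline{\D}$ onto the Riemann sphere which have the same fibres and the same pole. Hence $g=\chi\circ f$ for a homeomorphism $\chi$ of the sphere fixing $\infty$. The map $\chi$ is holomorphic off the analytic arc $\Gamma_f$, and is therefore entire by Morera's theorem. Being injective, it is affine, and the normalizations of $f$ and $g$ show that it is the identity.
\end{proof}

\section{Support points of coefficient functionals}\label{S4}

Throughout this section $L$ is a coefficient functional of order $n$. We suppose that $g_0\in M(L)$ and that
\begin{equation}\label{e convex}
g_0=\sum_{j=1}^m t_jg_j,\qquad\text{where}\quad g_j\in S,\quad t_j>0,\quad \sum_{j=1}^m t_j=1.
\end{equation}
Our aim is to show that $g_j=g_0$ for every $j$. By Proposition \ref{P tip} each $g_j$ belongs to $M(L)$. Writing $Q_j$ and $P_j$ for $Q_{g_j}$ and $P_{g_j}$, we also have the identity of Laurent polynomials
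\begin{equation}\label{e Psum}
P_0=\sum_{j=1}^m t_jP_j.
\end{equation}
We will use the following local computation twice. A dot denotes differentiation with respect to $\tau$.

\begin{lem}\label{L local}
Let $E$ be a field containing $\C$.
\begin{enumerate}
\item Suppose $u\in E((\tau))$ has leading term $\alpha\tau^e$ and $0\leq j\leq m$. If $e>0$, then $Q_j(u)\,\dot u^2$ has leading term
\[\lambda_n\,e^2\,\alpha^{1-n}\,\tau^{-(n-1)e-2},\]
and so has order at most $-3$. If $e\leq 0$, then $Q_j(u)\,\dot u^2$ has order at least $-1$.
\item Suppose $\alpha_0,\dots,\alpha_m$ are non-zero elements of $E$ such that $\alpha_j^{n-1}=\alpha_0^{n-1}$ for all $j$ and $\alpha_0=\sum_{j=1}^m t_j\alpha_j$. Then $\alpha_j=\alpha_0$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the form of $Q_j$ given in (\ref{e leading}). If $e>0$, the leading term comes from $\lambda_nu^{-n-1}\dot u^2$. If $e=0$, then $Q_j(u)$ and $\dot u$ both have non-negative order. If $e<0$, then $Q_j(u)\,\dot u^2$ has order at least $-3e+2(e-1)\geq -1$. This proves (1). In (2) the quotients $\alpha_j/\alpha_0$ are roots of unity, and hence complex numbers of modulus one. A convex combination of such numbers with positive weights equals $1$ only if all of them equal $1$.
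\end{proof}

We first consider the case where a transcendental function is present.

\begin{lem}\label{L transcendental}
If at least one of $g_0,\dots,g_m$ is transcendental, then $g_j=g_0$ for every $j$.
\end{lem}
\begin{proof}
By (\ref{e ODE}) we are in the setting of Section \ref{S derivations}, with $R_j=P_j/z^2$. Fix a square root of $\lambda_n$. By (\ref{e leading}) we can choose
\[\rho_j=\lambda_n^{1/2}z^{-(n+1)/2}(1+O(z))\qquad(0\leq j\leq m).\]
Our assumption implies that $\Der(F/K)\neq\{0\}$.

We start by showing that this space is one-dimensional. Let $\delta$ be a member of the basis provided by Lemma \ref{L derivation}, with constants $c_0,\dots,c_m$. Since $\delta$ commutes with $D$ and annihilates $\rho_j$ and $c_j$, we have
\[\delta^kg_j=c_j^k\,(\rho_j^{-1}D)^kg_j\qquad(k\geq 0).\]
For $s>0$ the operator $\rho_j^{-1}D$ maps a series of the form $z^s(1+O(z))$ to one of the form $s\lambda_n^{-1/2}z^{s+(n-1)/2}(1+O(z))$. Since $g_j=z(1+O(z))$, it follows that
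\[(\rho_j^{-1}D)^kg_j=b_k\,z^{1+k(n-1)/2}(1+O(z)),\]
where $b_k\neq 0$ does not depend on $j$. Applying $\delta^k$ to (\ref{e convex}) and comparing coefficients gives $c_0^k=\sum_{j=1}^m t_jc_j^k$ for all $k\geq 0$. Hence $p(c_0)=\sum_{j=1}^m t_jp(c_j)$ for every polynomial $p$. Choose $p$ to be $0$ at $c_0$ and $1$ at each $c_j$ different from $c_0$. As the weights are positive, we find that $c_j=c_0$ for all $j$.

A member of $\Der(F/K)$ is determined by its values at $g_0,\dots,g_m$. This space is therefore spanned by a single derivation $\delta$, which satisfies
\[\delta g_j=g_j'/\rho_j=1/\sigma_j\qquad(0\leq j\leq m).\]
Consequently $F$ has transcendence degree one over $K$. Since $\delta g_0\neq 0$, the element $g_0$ is transcendental over $K$, and $F$ is a finite extension of $K(g_0)$.

Next, we show that
\begin{equation}\label{e roots}
\rho_0=\sum_{j=1}^m t_j\rho_j.
\end{equation}
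Choose a place of the function field $F/K$ at which $g_0$ vanishes. Completion at this place embeds $F$, over $K$, in a field of formal Laurent series $E((\tau))$, where $E$ is a finite extension of $K$. The maps $d/d\tau$ and $\sigma_0\dot g_0\,\delta$ are $K$-derivations from $F$ into $E((\tau))$ which agree at $g_0$. They are therefore equal, and so
\begin{equation}\label{e forms}
\sigma_j\,\dot g_j=\sigma_0\,\dot g_0\qquad(0\leq j\leq m).
\end{equation}
Squaring gives $Q_j(g_j)\,\dot g_j^2=Q_0(g_0)\,\dot g_0^2$. The series $g_0$ has a leading term $\alpha_0\tau^e$ with $e>0$. By Lemma \ref{L local}(1), each $g_j$ has a leading term $\alpha_j\tau^e$ with the same exponent, and $\alpha_j^{n-1}=\alpha_0^{n-1}$. By (\ref{e convex}) and Lemma \ref{L local}(2), $\alpha_j=\alpha_0$ for all $j$. It now follows from (\ref{e forms}) that
\[\sigma_0/\sigma_j=\dot g_j/\dot g_0=1+O(\tau).\]
On the other hand, applying $D$ to (\ref{e convex}) and using $g_j'=\rho_j/\sigma_j$ gives the identity
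\[\rho_0=\sum_{j=1}^m t_j\,\rho_j\,\frac{\sigma_0}{\sigma_j}\]
in $F$. The elements $\rho_j$ belong to the coefficient field $E$, so comparing constant terms in $\tau$ proves (\ref{e roots}).

Finally, (\ref{e Psum}) states that $\rho_0^2=\sum_{j=1}^m t_j\rho_j^2$. Together with (\ref{e roots}) this yields
\[\sum_{j=1}^m t_j\,(z\rho_j-z\rho_0)^2=0.\]
Continue this identity between algebraic functions analytically from a point near the origin to a point of $\T$, along a path which avoids the origin and the zeros of $P_0,\dots,P_m$. On a small arc of $\T$ around the endpoint we have $(z\rho_j)^2=P_j>0$, so each $z\rho_j$ is real there. Every term of the sum must therefore vanish on this arc. Hence $P_j=P_0$, and $g_j=g_0$ by Proposition \ref{P welding}.
\end{proof}

\begin{lem}\label{L algebraic}
If $n\geq 3$ and $g_0,\dots,g_m$ are all algebraic, then $g_j=g_0$ for every $j$.
\end{lem}
\begin{proof}
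Let $X$ be the compact connected Riemann surface whose field of meromorphic functions is $\C(z,g_0,\dots,g_m)$. The identity (\ref{e convex}) holds on $X$, and in any local coordinate $\tau$ on $X$ equation (\ref{e ODE}) reads
\begin{equation}\label{e surface}
Q_j(g_j)\,\dot g_j^2=P_j(z)\,(\dot z/z)^2.
\end{equation}
We show that $1/g_j-1/g_0$ is holomorphic at every point $x\in X$.

If $z(x)\notin\{0,\infty\}$, then the right-hand side of (\ref{e surface}) is holomorphic at $x$. By Lemma \ref{L local}(1) none of the functions $g_j$ vanishes at $x$, and so their reciprocals are holomorphic there.

If $z(x)\in\{0,\infty\}$, choose a coordinate centred at $x$ in which $z=\tau^{e}$ or $z=\tau^{-e}$, with $e\geq 1$. By (\ref{e leading}) the right-hand side of (\ref{e surface}) equals
\begin{equation}\label{e right}
\lambda\,e^2\,\tau^{-(n-1)e-2}\,(1+O(\tau^e)),
\end{equation}
where $\lambda=\lambda_n$ in the first case and $\lambda=\overline{\lambda_n}$ in the second. By Lemma \ref{L local}(1), $g_j$ has a leading term $\alpha_j\tau^e$ with $\lambda_n\alpha_j^{1-n}=\lambda$. By Lemma \ref{L local}(2), the numbers $\alpha_j$ have a common value $\alpha$. Suppose that for some $j$ we had
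\[g_j=\alpha\tau^e\bigl(1+b\tau^\nu+O(\tau^{\nu+1})\bigr),\qquad b\neq 0,\quad 0<\nu<e.\]
The left-hand side of (\ref{e surface}) is $\lambda_n\,g_j^{1-n}(\dot g_j/g_j)^2(1+O(\tau^e))$, and would then equal
\[\lambda\,e^2\,\tau^{-(n-1)e-2}\Bigl(1+\Bigl(1-n+\frac{2\nu}{e}\Bigr)b\tau^\nu+O(\tau^{\nu+1})\Bigr).\]
Since $2\nu/e<2\leq n-1$, this contradicts (\ref{e right}). Therefore $g_j=\alpha\tau^e(1+O(\tau^e))$, that is, $1/g_j=\alpha^{-1}\tau^{-e}+O(1)$ for every $j$. Hence $1/g_j-1/g_0$ is holomorphic at $x$.

Since $X$ is compact, there are constants $\beta_j$ with $1/g_j=1/g_0+\beta_j$. As $g_0$ is not constant, (\ref{e convex}) gives the identity of rational functions
\[\frac{1}{w}=\sum_{j=1}^m\frac{t_j}{w+\beta_j}.\]
The right-hand side has a pole with positive residue at each of the points $-\beta_j$. It follows that $\beta_j=0$ for every $j$.
\end{proof}

We can now prove the main result.

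\begin{thm}\label{T main}
Suppose $L$ is a coefficient functional and $f\in M(L)$. Then $f$ is an extreme point of $\co S$. In particular, $f$ is an extreme point of $S$.
\end{thm}
\begin{proof}
Every member of $\co S$ is a finite convex combination of members of $S$. It therefore suffices to show that in any representation (\ref{e convex}) of $g_0=f$, all the functions $g_j$ are equal to $f$. If $n=2$, then $M(L)$ consists of one rotation of the Koebe function, by Bieberbach's theorem \cite[Theorem 2.2]{Duren83}, and the claim follows since each $g_j$ belongs to $M(L)$. If $n\geq 3$, it follows from Lemmas \ref{L transcendental} and \ref{L algebraic}.
\end{proof}

For the closed convex hull we obtain the following consequence.

\begin{cor}\label{C closed}
Suppose $L$ is a coefficient functional and $f\in M(L)$. If only finitely many $g\in M(L)$ satisfy $\eta_g=\eta_f$, then $f$ is an extreme point of $\cco S$.
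\end{cor}
\begin{proof}
Suppose $f=\tfrac12(\phi_1+\phi_2)$ with $\phi_1,\phi_2\in\cco S$. Since $S$ is compact, each $\phi_i$ is the barycentre of a probability measure $\mu_i$ on $S$ (see \cite[Proposition 1.2]{Phelps01}). By Proposition \ref{P tip} the measure $\tfrac12(\mu_1+\mu_2)$ is concentrated on a finite set. Hence $\phi_1,\phi_2\in\co S$, and $\phi_1=\phi_2$ by Theorem \ref{T main}.
\end{proof}

\section{Support points of functionals of rational type}\label{S5}

If $L$ involves points other than the origin, then the poles of $Q_f$ move with $f$, and the comparison of leading terms used in Section \ref{S4} is no longer available. For combinations of two functions we can compare the zeros and poles of the functions $P_f$ instead.

\begin{thm}\label{T rational}
Suppose $L$ is of rational type and $f\in M(L)$. If $f$ is a proper convex combination of two distinct functions $g_1,g_2\in S$, then $f$, $g_1$ and $g_2$ are all algebraic. In particular, every transcendental member of $M(L)$ is an extreme point of $S$.
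\end{thm}
\begin{proof}
Write $f=t_1g_1+t_2g_2$ with $t_1,t_2>0$ and $t_1+t_2=1$, and put $g_0:=f$ and $t_0:=-1$. The three functions $g_j$ are distinct. By Proposition \ref{P tip} they belong to $M(L)$, the points $\eta_{g_j}$ all equal $\eta_f$, and the rational functions $P_j:=P_{g_j}$ satisfy
\begin{equation}\label{e three}
t_0P_0+t_1P_1+t_2P_2=0.
\end{equation}
Assume that one of the functions $g_j$ is transcendental. By Remark \ref{R rational} and Lemma \ref{L derivation}, there is a derivation $\delta$, vanishing on $\C$, such that $\delta g_j=c_jg_j'/\rho_j$, where $(z\rho_j)^2=P_j$ and the constants $c_j$ are not all zero. Applying $\delta$ to $\sum_{j=0}^2t_jg_j=0$ gives
\[x_0+x_1+x_2=0,\qquad\text{where}\quad x_j:=\frac{t_jc_jg_j'}{z\rho_j}.\]
In particular, at least two of the constants are non-zero. The squares $u_j:=x_j^2=(t_jc_jg_j')^2/P_j$ are meromorphic on $\D$. We claim that for some $i\neq j$ the quotient $P_i/P_j$ has no zeros or poles in $\D$.

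If exactly two of the constants, say $c_i$ and $c_j$, are non-zero, then $u_i=u_j$. Hence $P_i/P_j$ is a non-zero multiple of $(g_i'/g_j')^2$. The claim follows, since the derivative of a univalent function does not vanish.

Suppose all three constants are non-zero. From $x_0+x_1+x_2=0$ we obtain
\[u_0^2+u_1^2+u_2^2=2(u_0u_1+u_1u_2+u_2u_0),\]
first near the origin and then on all of $\D$. Fix a point of $\D$. The identity shows that the least of the orders of $u_0,u_1,u_2$ at this point occurs at least twice. Equivalently, the greatest of the orders of $P_0,P_1,P_2$ occurs at least twice. By (\ref{e three}) the least of these three orders also occurs at least twice. The three orders are therefore equal, which proves the claim.

The rational function $P_i/P_j$ is real on $\T$. By reflection it has no zeros or poles outside $\overline{\D}$ either, including at $\infty$. By Lemma \ref{L Schiffer}, the only point of $\T$ at which it can have a zero or a pole is $\eta_f$. A non-constant rational function has a zero and a pole at different points of the sphere, so $P_i/P_j$ is constant. Proposition \ref{P welding} now gives $g_i=g_j$, which is a contradiction.
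\end{proof}

\begin{rem}\label{R open}
We conclude by indicating what has not been proved. Lemma \ref{L derivation} requires $Q_f$ and $P_f$ to be rational. For an arbitrary continuous functional we therefore have only the restrictions obtained in Section \ref{S3}. For functionals of rational type other than coefficient functionals we have no substitute for Lemma \ref{L algebraic}, and the case of three algebraic functions remains. Finally, a derivation can be applied to a finite sum, but there is no reason for it to commute with an integral. This is why Corollary \ref{C closed} contains a finiteness assumption. We do not know whether that assumption holds for every coefficient functional.
\end{rem}

\end{document}
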